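\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newtheorem*{ex*}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\title{Watson's Law for Core Partitions with Any Set of Forbidden Hooks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Even-Zohar proved that the size of a random partition avoiding two coprime hook lengths tends to Watson's $U^2$ distribution. We show that this law is universal. For an arbitrary finite set of forbidden hook lengths, once the mean size is much larger than the square of their sum, the only possible limits are a multiple of $U^2$ plus a constant. This follows from a limit theorem for delocalized random surfaces on all finite abelian groups.
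\end{abstract}

Let $S$ be a finite set of positive integers, called \emph{moduli}, with greatest common divisor~$1$. An \emph{$S$-core} is a partition with no hook length in~$S$. There are finitely many $S$-cores. We write $X$ for the size of a uniformly random one, and $N$ for the sum of the moduli.

The case $S=\{s,t\}$ is well understood. Anderson~\cite{And02} counted the cores. Armstrong's conjecture~\cite{AHJ14} that $E[X]=\frac1{24}(s+t+1)(s-1)(t-1)$ was proved by Johnson~\cite{Joh18}, and higher moments were found in~\cite{EZ15,TW17}. Finally, Even-Zohar~\cite{Eve20} proved Zeilberger's conjecture that $X/E[X]\to12U^2$ in law as $s,t\to\infty$. Here
$$U^2=\int_0^1B(t)^2\,dt,\qquad B(t)=\sum_{k\ge1}\frac{Z_k\cos2\pi kt+Z_k'\sin2\pi kt}{\sqrt2\,\pi k},$$
with independent standard normal coefficients. Thus $B$ is a Brownian bridge minus its average, and $U^2$ is Watson's variable~\cite{Wat61}, with mean $1/12$ and variance $1/360$.

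Even-Zohar's proof encodes a core by a uniformly shuffled word. With further moduli, the letters interact at long range and there is no longer a shuffle. Nevertheless, essentially no new limit law appears. We also obtain the shape of the diagram. Let $\omega$ be its boundary in the Russian convention, so that $\omega$ has slope $\pm1$ on each interval $[j,j+1]$ and $\omega(\xi)=|\xi|$ for large~$|\xi|$.

\begin{thm}\label{main}
Consider any sequence of sets $S$ with $E[X]/N^2\to\infty$. Every subsequence has a further subsequence along which, for some $\theta\in[0,1]$,
$$\frac{X}{E[X]}\;\longrightarrow\;1-\theta+12\,\theta\,U^2$$
in law and with all moments. Jointly with this, for $L=\sqrt{2E[X]}$,
$$\frac{\omega(L\xi)}{L}\;\longrightarrow\;\int_0^1E_Z\left|\xi-\sqrt{12\theta}\,B(t)-\sqrt{1-\theta}\,Z\right|dt$$
in law, for the uniform norm in $\xi\in\R$. Here $E_Z$ averages over an independent standard normal variable~$Z$.
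\end{thm}

Nothing is assumed about the number of moduli or their arithmetic. Since $\Var X/E[X]^2\to2\theta^2/5$, two moments determine the entire limit. If $\theta=0$, the diagram has the deterministic limit shape $E|\xi-Z|$.

\begin{rmk*}
The hypothesis cannot be weakened to $E[X]\ge CN^2$, however large $C$ is. For $S=\{s,t\}$ with $s$ fixed and $t\to\infty$, we have $E[X]/N^2\to(s-1)/24$. By the variance formula of~\cite{EZ15,TW17}, $\Var X/E[X]^2\to\frac{2s}{5(s-1)}$, which exceeds~$\frac25$. On the other hand, in Theorem~\ref{main} one may replace $N$ by any positive integer such that $N-a$ is a sum of moduli for every $a\in S$.
\end{rmk*}

The next theorem gives conditions under which the constant term vanishes. Define the \emph{width} of $S$ by
$$w=\min_{0<n<N}\ \max_{a\in S}\ \dist(na,N\Z).$$

\begin{thm}\label{pure}
In each of the following cases $X/E[X]\to12U^2$ in law.
\begin{enumerate}
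\item[(a)] $E[X]/(wN^2)\to\infty$.
\item[(b)] $N\to\infty$, while $w$ and $N/\min S$ stay bounded. In this case $E[X]$ has order $N^3$.
\item[(c)] $S=\{p_1s+q_1t,\dots,p_ks+q_kt\}$, where $(s,t)\in[T,2T]^2$ is a coprime pair outside an exceptional set of size $o(T^2)$, and $T\to\infty$. Here $k$ and $\varepsilon>0$ are fixed. The distinct vectors $(p_i,q_i)\in\Z_{\ge0}^2$ may depend on $T$, generate $\Z^2$, and satisfy $\varepsilon H\le p_i+q_i\le H$ for some $H\le T^{1/6}$.
\end{enumerate}
\end{thm}

Two coprime moduli have width $1$, so part~(a) and Armstrong's formula recover Even-Zohar's theorem. Any fixed list of integer linear forms in $s$ and $t$ has bounded width. Hence part~(b) gives Watson's law for $(s,s+1,s+2)$-cores, for $(s,s+d,\dots,s+pd)$-cores with $p$ fixed and $d=O(s)$, and for $(s,ms-1,ms+1)$-cores with $m$ fixed. Earlier work on such families concerns their enumeration, their extremal members and, for $(s,s+1,s+2)$, the mean size \cite{AL15,YZZ15,Wan16,NS17,BNY19}. We know of no published limit law for any of them. Part~(c) allows the coefficients to grow polynomially.

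The proof treats a core as a random surface over a finite group. The difference of two independent surfaces turns out to be a simple random walk indexed by a graph with at most one cycle. A characterization of the normal law then forces the surface to be Gaussian, and translation invariance leaves only the cycle visible at the macroscopic scale.

Several ingredients have precedents. Swapping two surfaces on a cluster, and the log-concavity that results, are due to Sheffield~\cite[Chapter~8]{She05}; see~\cite{CP20} for related reflections. Graph-indexed walks were studied in~\cite{BHM00}, and trees of level lines are used for the six-vertex model in~\cite{DKLM26}. Lemma~\ref{gauss} is a variant of the Kac--Bernstein theorem~\cite{Kac39}. Gaussian limits for particular planar height models have been obtained by quite different methods, for instance in~\cite{GMT17,DKLM26}.

\subsection*{Plan}
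We first translate cores into surfaces and state the general result, Theorem~\ref{surf}. We then construct the contour graph, prove Gaussianity, and identify the covariance. The three theorems are deduced at the end. The letters $c$ and $C$ denote positive constants.

\subsection*{Cores as Surfaces}

Let $G$ be a finite abelian group with generators $g_1,\dots,g_k$, and fix \emph{slopes} $\alpha_1,\dots,\alpha_k\in[0,1]$. We work in the Cayley graph with edges $(x,x+g_i)$ and graph distance~$d$. A \emph{surface} is a function $h:G\to\R$, up to an additive constant, with
$$h(x+g_i)-h(x)\in\{\alpha_i,\ \alpha_i-1\}\qquad\text{for all }x\text{ and }i.$$
We assume that surfaces exist. There are at most $2^{|G|}$ of them. Up to a constant, the difference of two surfaces is integer valued and changes by at most $1$ along an edge.

Write $\av\cdot$ for an average over $G$ or $G^2$, and $\mu$ for the density of a subset of~$G$. Let $h$ be a uniformly random surface, normalized by $\av h=0$. Its law is translation invariant, so $E[h(x)]=0$. Put
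$$v=E[h(0)^2],\qquad\Gamma(x)=E[h(0)h(x)]/v.$$

\begin{thm}\label{surf}
Consider any sequence of groups, generators and slopes with $v\to\infty$. Let $x_1,x_2,\dots$ be independent uniform points of~$G$. Every subsequence has a further subsequence along which, for some $\theta\in[0,1]$,
$$\left(\frac{h(x_j)}{\sqrt v}\right)_{j\ge1}\longrightarrow\left(\sqrt{12\theta}\,B(t_j)+\sqrt{1-\theta}\,\zeta_j\right)_{j\ge1}$$
in law. Here the $t_j$ are uniform in $[0,1]$, the $\zeta_j$ are standard normal, and these variables and $B$ are mutually independent.
\end{thm}

The link with cores is a form of the abacus construction.

\begin{prop}\label{dict}
Take $G=\Z/N$, with generator $a$ and slope $a/N$ for each $a\in S$. There is an $N$-to-one map from surfaces onto $S$-cores, under which
$$|\lambda|=\frac{N^2}2\av{h^2}-\frac{N^2-1}{24},\qquad\omega(\xi)=\av{|\xi-Nh|}+O(N)$$
uniformly in $\xi$.
\end{prop}

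\begin{proof}
The assignment $\lambda\mapsto\Delta=\Z\setminus\{\lambda_i-i:i\ge1\}$ identifies partitions with translation classes of subsets of $\Z$ that are bounded below and contain all large integers. The partition avoids hook length $a$ exactly when $\Delta+a\subseteq\Delta$.

For an $S$-core, $\Delta$ is therefore closed under adding $a$, $N-a$ and $N$, for every $a\in S$. Let $\varphi(x)$ be its least element in the class $x\in\Z/N$. Then $\varphi(x+a)\le\varphi(x)+a$ and $\varphi(x)\le\varphi(x+a)+N-a$. By congruence, $\varphi(x+a)-\varphi(x)\in\{a,a-N\}$, so $\varphi/N$ is a surface.

Conversely, shift a surface so that $h(0)\in\Z$, and put $\varphi=Nh$. Then $\varphi(x)\equiv x$ modulo~$N$, and $\varphi(G)+N\Z_{\ge0}$ is closed under adding each modulus. Thus surfaces correspond to the sets $\Delta$ up to translation by $N\Z$, and each core arises $N$ times.

The standard formula for the size of an $N$-core~\cite{GKS90,Joh18} reads
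$$|\lambda|=\frac1{2N}\sum_x\big(\varphi(x)-\av\varphi\big)^2-\frac{N^2-1}{24},$$
which is the first claim. For the second, $\omega$ has slope $+1$ on $[j,j+1]$ exactly when $j\in\Delta$. Hence $\omega(\xi)=-\xi+2\av{(\xi-\varphi)_+}+O(N)$. Letting $\xi\to\infty$ shows that $\av\varphi=O(N)$, and the claim follows.
\end{proof}

\begin{ex*}
For $S=\{3,4,5\}$ we may use $N=8$, since each $8-a$ is a modulus. The one-box partition has $\Delta=\{-1,1,2,3,\dots\}$ and $\varphi=(8,1,2,3,4,5,6,-1)$. The size formula gives $\frac{58}{16}-\frac{63}{24}=1$.
\end{ex*}

In particular, $E[X]/N^2\to\infty$ if and only if $v\to\infty$. We will also need a tail bound.

\begin{lem}\label{tails}
Let $\sigma^2=E[(h(x)-h(y))^2]$, so that $\sigma^2\le4v$. With absolute constants,
$$P\big[\,|h(x)-h(y)|\ge t(1+\sigma)\,\big]\le Ce^{-ct}.$$
Consequently $E|h(x)|^p\le C_p(1+v)^{p/2}$ for every $p\ge1$.
\end{lem}

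\begin{proof}
The difference $h(x)-h(y)$ lies in a coset $\gamma+\Z$. Let $P_j$ be the probability of the value $\gamma+j$. Take surfaces $h_1,h_2$ with values $\gamma+j$ and $\gamma+i$, where $j\ge i+2$. Shift them so that $D=h_1-h_2$ has $D(y)=-1$. Then $D(x)\ge1$.

Exchange $h_1$ and $h_2$ on the component of $\{D>0\}$ that contains~$x$. Since $D=0$ on its outer boundary, we obtain two surfaces, with values $\gamma+i+1$ and $\gamma+j-1$. The operation is injective, because the exchanged set is the component of $x$ in the set where the new difference is negative. Thus $P_iP_j\le P_{i+1}P_{j-1}$.

The distribution is therefore log-concave with mean zero, and the tail bound is the standard one for such distributions. For the moments, average $h(x)-h(y)$ over~$y$.
\end{proof}

\subsection*{The Contour Graph}

Let $h_1,h_2$ be independent uniform surfaces. Put $\Sigma=h_1+h_2$, up to an additive constant, and let $D$ be $h_1-h_2$, shifted so that $D(0)=0$. We fold $D$ into
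$$F=\dist(D,6\Z)\in\{0,1,2,3\}.$$

The \emph{contour graph} $\CC$ depends only on~$F$. It has an \emph{even} vertex for each connected component of $\{F\le2\}$, and an \emph{odd} vertex for each component of $\{F\ge1\}$. Each component of $\{1\le F\le2\}$ is an edge, joining the two vertices that contain it. This is a connected bipartite multigraph.

Let $\pi x$ be the even vertex containing $x$ if $F(x)\le1$, and the odd one otherwise. Adjacent points of $G$ have equal or adjacent images. In the other direction, vertices of $\CC$ are connected subsets of $G$, and adjacent ones intersect. So a path of $j$ edges from $\pi x$ to $\pi y$ \emph{lifts} to a path from $x$ to $y$ made of $j+1$ pieces, each lying inside one vertex.

On a vertex $u$, the function $D$ stays within $2$ of a single multiple $3R(u)$, where the integer $R(u)$ has the parity of~$u$. Moreover,
\begin{equation}\label{DR}
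|D(x)-3R(\pi x)|\le1.
\end{equation}
Along an edge of $\CC$, the function $R$ changes by $\pm1$. We call its change from the even end to the odd end the \emph{sign} of the edge.

\begin{prop}\label{contour}
The graph $\CC$ has at most one cycle. Given $\Sigma$ and $F$, the increments of $R$ are uniform among all choices of $\pm1$ that add up to zero around the cycle, if there is one.
\end{prop}

\begin{proof}
Fill in the squares $x,\,x+g_i,\,x+g_i+g_j,\,x+g_j$ of the Cayley graph. The resulting complex is the $2$-skeleton of the cubical lattice $\Z^k$ modulo the kernel of $\Z^k\to G$. Its fundamental group is this kernel, and so is abelian.

No square contains both $F=0$ and $F=3$. The complex is therefore the union of the two subcomplexes spanned by $\{F\le2\}$ and $\{F\ge1\}$. By van Kampen's theorem, $\pi$ maps its fundamental group onto that of~$\CC$. An abelian free group has rank at most one, which proves the first claim.

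Write $\nabla$ for increments along edges of~$G$. An edge with $\nabla F\ne0$ meets exactly one component $e$ of $\{1\le F\le2\}$, and there $\nabla D=\operatorname{sign}(e)\nabla F$. On all other edges $\nabla D=0$. Conversely, any choice of signs defines increments $\nabla D$ by this rule. Their sum along a closed walk is three times the sum of the increments of $R$ along its image in~$\CC$. So they come from a function $D$ exactly when the sum around the cycle vanishes, and this $D$ folds to~$F$.

Finally, $(\Sigma\pm D)/2$ are both surfaces exactly when $|\nabla D|=1$ on the edges where $\nabla\Sigma=2\alpha_i-1$, and $\nabla D=0$ on the rest. As $|\nabla D|=|\nabla F|$, this condition does not involve the signs.
\end{proof}

Let $\ell$ be the length of the cycle, or $0$ if there is none. The other edges of $\CC$ are \emph{bridges}. If a geodesic from $u$ to $u'$ uses $n$ bridges and $j$ cycle edges, then the effective resistance and the conditional variance are
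$$\Res(u,u')=n+\frac{j(\ell-j)}{\ell},\qquad\Var\big(R(u)-R(u')\big)=n+\frac{j(\ell-j)}{\ell-1}.$$
They differ by at most $\frac12$. The resistance is a metric, and it lies between half the graph distance and the graph distance. By~\eqref{DR},
\begin{equation}\label{res}
\sqrt{2E[(h(x)-h(y))^2]}=3\sqrt{E[\Res(\pi x,\pi y)]}+O(1).
\end{equation}
In particular, $E[(h(x)-h(y))^2]\le C\,d(x,y)$ and $v\le C|G|$.

\subsection*{Gaussian Limits}

Proposition~\ref{contour} makes the difference of two surfaces nearly Gaussian given their sum, but with a random variance. The next lemma shows that such a variance cannot really be random.

\begin{lem}\label{gauss}
Let $Y_1,Y_2$ be independent and identically distributed real random variables. Suppose that a random variable $W\ge0$ satisfies
$$E\big[e^{it(Y_1+Y_2)+is(Y_1-Y_2)}\big]=E\big[e^{it(Y_1+Y_2)-s^2W/2}\big]\qquad\text{for all }s,t\in\R.$$
Then $Y_1$ is normal, possibly constant, and $W=2\Var Y_1$ almost surely.
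\end{lem}

\begin{proof}
Add independent standard normal variables to $Y_1$ and $Y_2$. The resulting variables have a smooth positive density~$f$. Their sum and difference have been perturbed by independent normal variables of variance~$2$. Comparing the joint densities of the sum and the difference gives
$$\tfrac12f(a+b)f(a-b)=E\big[\gamma_2(2a-Y_1-Y_2)\,\gamma_{W+2}(2b)\big],$$
where $\gamma_z$ is the centered normal density of variance~$z$.

For fixed $a$, the right side is a mixture of decreasing exponentials in $z=b^2$. Its logarithm is therefore nonincreasing and convex in $z\ge0$. With $g=\log f$, we have
$$g(a+b)+g(a-b)=2g(a)+g''(a)\,z+\tfrac1{12}g''''(a)\,z^2+O(z^3).$$
Hence $g''\le0\le g''''$ on all of~$\R$. So $g''$ is convex and bounded above, and must be constant. Thus $f$ is a normal density, and dividing characteristic functions shows that $Y_1$ is normal. Setting $t=0$ in the hypothesis identifies the Laplace transform of~$W$.
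\end{proof}

We compare the rescaled resistance with the rescaled variance:
$$r(x,y)=\frac9{2v}\Res(\pi x,\pi y),\qquad\rho(x)=\frac{E[(h(x)-h(0))^2]}v=2-2\Gamma(x).$$

\begin{prop}\label{clt}
Suppose that $v\to\infty$. Let $f:G\to\R$ be any sequence of functions with $\sum f=0$ and $\sum|f|$ bounded, and put $Y=\sum_xf(x)h(x)/\sqrt v$. Then the L\'evy distance between the law of $Y$ and the normal law with the same mean and variance tends to zero. Moreover,
$$\max_{x,y}\ E\,|r(x,y)-\rho(x-y)|\to0.$$
\end{prop}

\begin{proof}
Let $Y_1,Y_2$ be the values of $Y$ at $h_1,h_2$. Then $Y_1+Y_2$ is a function of~$\Sigma$. By~\eqref{DR}, $Y_1-Y_2$ differs by $O(v^{-1/2})$ from $3v^{-1/2}\sum_xf(x)R(\pi x)$. This is a linear combination of the increments of $R$, with coefficients $O(v^{-1/2})$. Its conditional mean given $\Sigma,F$ is zero. Let $W$ be its conditional variance. By Lemma~\ref{tails}, all moments of $Y$ are bounded, and so is $E[W]$.

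The increments on bridges are independent of each other and of the cycle. On the cycle, the positive increments occupy a uniform subset of half the edges. In both cases a linear combination is asymptotically normal when its largest coefficient is negligible compared with its standard deviation. This is Lindeberg's theorem for the bridges, and H\'ajek's theorem~\cite{Haj60} for the cycle. A part whose variance tends to zero can be ignored. It follows that
$$E\big[e^{is(Y_1-Y_2)}\,\big|\,\Sigma,F\big]-e^{-s^2W/2}\to0\quad\text{in probability}.$$
Every subsequential limit of $(Y_1,Y_2,W)$ therefore satisfies Lemma~\ref{gauss}. This proves the first claim, and also that $W-2\Var Y\to0$ in probability.

Now take $f=1_x-1_y$ for an arbitrary sequence of pairs $x,y$. Then $W=2r(x,y)+o(1)$ and $\Var Y=\rho(x-y)$, so $r(x,y)-\rho(x-y)\to0$ in probability. The mean of this difference tends to zero by~\eqref{res}, and the difference is at least $-4$. Hence it tends to zero in~$L^1$.
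\end{proof}

\subsection*{The Covariance}

By Proposition~\ref{clt}, we may fix for each term of the sequence one realization of the contour graph such that
\begin{equation}\label{typ}
\av{|r(x,y)-\rho(x-y)|}\to0.
\end{equation}
In particular $\av r\to2$. The left side compares a graph with at most one cycle to a translation invariant metric, and this leaves very few possibilities. Let
$$\kappa(t)=\frac1{12}-\frac{t(1-t)}2=\sum_{j\ne0}\frac{e^{2\pi ijt}}{4\pi^2j^2}\qquad(0\le t\le1)$$
be the covariance function of $B$, regarded as a function on $\R/\Z$.

\begin{prop}\label{circle}
Suppose that $v\to\infty$. Along a subsequence, there are $\theta\in[0,1]$ and homomorphisms $\tau:G\to\R/\Z$ such that
$$\av{|\Gamma-12\theta\,\kappa\circ\tau|}\to0.$$
If $\theta>0$, then $\tau$ maps a uniform point of $G$ to an asymptotically uniform point of $\R/\Z$.
\end{prop}

\begin{proof}
Regard the cycle as the root of $\CC$, or choose any root vertex if there is no cycle. For a bridge $e$, let $A_e$ be the set of $x$ such that $e$ separates $\pi x$ from the root.

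\medskip\emph{Step 1: few bridges cut off a macroscopic set.}
Fix $\eta\in(0,\frac12)$, and call $e$ \emph{balanced} if $\eta\le\mu(A_e)\le1-\eta$. We claim that there are $o(v)$ balanced bridges.

Suppose that there are at least $\delta v$ of them along a subsequence. The outermost ones have disjoint sets $A_e$, so at most $1/\eta$ paths from the root cover all balanced bridges. One of these paths contains at least $\eta\delta v$ of them. Split these into $M$ consecutive blocks, where $M$ is a large constant depending on~$\eta$. Some block gives sets $A_1\supseteq\dots\supseteq A_m$ with $m\ge cv$ and $\mu(A_1\setminus A_m)\le1/M$.

Put $I=A_m$, $J=G\setminus A_1$ and $p=\mu(A_1)$. Resistances add across bridges and obey the triangle inequality. Hence for $x,x'\in I$ and $y,y'\in J$,
\begin{equation}\label{four}
r(x,y)+r(x',y')\ge r(x,x')+r(y,y')+9m/v.
\end{equation}

The function $f=\frac1m\sum_i1_{A_i}$ changes by at most $1/m$ along an edge of~$G$. The same is then true of $\Phi(g)=\av{f(x)f(x-g)}$. We have $\Phi(0)\ge p-1/M$, while the average of $\Phi$ is at most~$p^2$. Since the Cayley graph is connected, some $g$ satisfies $\Phi(g)=\frac12(p+p^2)+o(1)$. Up to errors $O(1/M)+o(1)$, the four sets
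$$I\cap(I+g),\qquad I\cap(J+g),\qquad J\cap(I+g),\qquad J\cap(J+g)$$
then have densities $\frac12(p+p^2)$, $\frac12(p-p^2)$, $\frac12(p-p^2)$ and $\frac12(1-p)(2-p)$. For large $M$, all four densities exceed $\eta/8$.

By~\eqref{typ}, we can choose $y_1,y_2,y_3,y_4$ in these respective sets so that both $r(y_i,y_j)$ and $r(y_i-g,y_j-g)$ are within $o(1)$ of $\rho_{ij}=\rho(y_i-y_j)$. Apply~\eqref{four} to the four points, and then to their translates by $-g$:
\begin{align*}
\rho_{13}+\rho_{24}&\ge\rho_{12}+\rho_{34}+9c-o(1),\\
\rho_{12}+\rho_{34}&\ge\rho_{13}+\rho_{24}+9c-o(1).
\end{align*}
This contradiction proves the claim.

\medskip\emph{Step 2: only the cycle contributes.}
Give each edge of $\CC$ length $9/(2v)$, so that the cycle becomes a circle $\R/b\Z$ with $b=9\ell/(2v)$. Let $z_x$ be the point of this circle nearest to $\pi x$. Put $Q(z)=|z|-z^2/b$ for $|z|\le b/2$, and $Q=0$ if there is no cycle. Then
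$$r(x,y)=\frac9{2v}\sum_e\big(1_{A_e}(x)-1_{A_e}(y)\big)^2+Q(z_x-z_y).$$

For a function $K$ on $G^2$, obtain $K^\circ$ by subtracting its row and column averages, adding back its overall average, and multiplying by $-\frac12$. This operation is bounded in $L^1$, and it turns $\rho(x-y)$ into $\Gamma(x-y)$.

Let $p=\mu(A_e)$. The summand of $e$ has average $2p(1-p)$. It is turned into $(1_{A_e}(x)-p)(1_{A_e}(y)-p)$, whose $L^1$ norm is $(2p(1-p))^2$. The unbalanced bridges thus contribute at most $2\eta\av r$ to $r^\circ$ in $L^1$, and the balanced ones contribute $o(1)$ by Step~1. Since $\eta$ is arbitrary,
\begin{equation}\label{cyc}
\av{|\Gamma(x-y)-Q^\circ(x,y)|}\to0,
\end{equation}
where $Q^\circ$ is obtained from $Q(z_x-z_y)$.

\medskip\emph{Step 3: the cycle is covered uniformly.}
The Fourier coefficients $\hat\Gamma(\chi)=E|\av{h\bar\chi}|^2/v$ are nonnegative, add up to $1$, and vanish at the trivial character. Let $\beta=\hat\Gamma(\chi)$ be the largest. If $\beta\to0$ along a subsequence, then $\av{\Gamma^2}\le\beta\to0$, and we take $\theta=0$. So assume that $\beta$ has a positive limit.

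Since $h$ changes by at most $1$ along edges, $|\av{h\bar\chi}|\,|1-\chi(g_i)|\le1$. Thus $|1-\chi(g_i)|^2\le1/(\beta v)\to0$ for all~$i$. As $\chi$ is nontrivial, its order tends to infinity. So $\chi(x)$ is asymptotically uniform on the unit circle.

Multiply the difference in~\eqref{cyc} by $\chi(y)$ and average over~$y$. We get $\av{|\chi(x)-u(z_x)|}\to0$, where
$$u(z)=-\frac1{2\beta}\av{Q(z-z_y)\chi(y)}+\text{constant}.$$
Since $Q''=2\delta_0-2/b$ and $\av\chi=0$, we have $-\beta u''=\av{\chi(y)\delta_{z_y}}$. Also $|u'|\le1/(2\beta)$.

We now pass to a limit. By~\eqref{cyc}, $b$ is bounded away from zero. Since $\av{Q(z_x-z_y)}\le\av r$ and $Q(z)\ge|z|/2$, we can choose the origin of the circle so that $\av{|z_x|}$ is bounded. Along a subsequence, $b$ converges in $(0,\infty]$, the distribution of $z_x$ converges to a probability measure $\nu$, and $u$ converges locally uniformly. Keep the same letters for the limits, with $\R/b\Z$ meaning $\R$ if $b=\infty$. Then
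$$-\beta u''=u\,\nu,\qquad\text{and $u$ maps $\nu$ to the uniform measure on the unit circle.}$$
If $b=\infty$, then $u'(z)=-\frac1{2\beta}\int\operatorname{sgn}(z-z')\,u(z')\,d\nu(z')$. This tends to zero as $|z|\to\infty$, because $\int u\,d\nu=0$.

The measure $\nu$ has no atoms, so $u$ is continuously differentiable. The Wronskian $\Omega=\operatorname{Im}(\bar uu')$ is constant, since $\bar uu''$ is real. On the support of $\nu$ we have $|u|=1$. The support has no isolated points, so $\operatorname{Re}(\bar uu')=0$ there, which means that $u'=i\Omega u$.

On each gap of the support $u'$ is constant, so $|u'|=|\Omega|$ everywhere. As $u$ is not constant, $\Omega\ne0$, and this rules out $b=\infty$. It also rules out gaps. Indeed, on a gap $u$ would be linear with nonzero slope, yet take the same value $u'/(i\Omega)$ at both ends.

Hence $u'=i\Omega u$ on the whole circle, and $\nu=\beta\Omega^2dz$ is uniform. Here $\Omega=2\pi j/b$ for an integer $j\ne0$, so $\beta=b/(4\pi^2j^2)$. Since $\nu$ is uniform, \eqref{cyc} becomes
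$$\av{|\Gamma(x-y)-b\,\kappa((z_x-z_y)/b)|}\to0.$$
Convolution with $\Gamma$ has operator norm~$\beta$. Testing it on $e^{2\pi iz_x/b}$ gives $\beta\ge b/(4\pi^2)$, so $j=\pm1$.

Thus $\chi(x)$ is close in $L^1$ to a constant multiple of $e^{\pm2\pi iz_x/b}$. Writing $\chi=e^{2\pi i\tau}$, we obtain the proposition with $\theta=b/12$. Finally, $\hat\Gamma(\chi^n)\to b/(4\pi^2n^2)$ for every fixed $n\ne0$. The Fourier coefficients add up to $1$, so $\theta\le1$.
\end{proof}

\subsection*{Proof of Theorems~\ref{surf} and~\ref{main}}

Pass to a subsequence given by Proposition~\ref{circle}, and fix~$p$. Given $x_1,\dots,x_p$, apply Proposition~\ref{clt} to linear combinations of the functions $1_{x_j}-1/|G|$. It shows that the vector $(h(x_j)/\sqrt v)_{j\le p}$ is asymptotically Gaussian with covariance $\Gamma(x_i-x_j)$, uniformly in the points.

The diagonal entries equal~$1$. The others differ from $12\theta\,\kappa(\tau(x_i)-\tau(x_j))$ by $o(1)$ in probability. If $\theta>0$, the $\tau(x_j)$ are independent and asymptotically uniform. As $\kappa(0)=1/12$, this proves Theorem~\ref{surf}.

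Now let $f$ be a continuous function of at most quadratic growth. By Lemma~\ref{tails}, $\av{f(h/\sqrt v)}$ is within $O(p^{-1/2})$ in $L^2$ of the sample mean of $f(h(x_j)/\sqrt v)$ over $j\le p$. The same holds in the limit model. Therefore, jointly for any finitely many such $f$,
$$\av{f(h/\sqrt v)}\longrightarrow\int_0^1E_Z\,f\big(\sqrt{12\theta}\,B(t)+\sqrt{1-\theta}\,Z\big)\,dt\quad\text{in law}.$$

For cores, Proposition~\ref{dict} gives $X/E[X]=(1+o(1))\av{h^2}/v+o(1)$ and $L\sim N\sqrt v$. Taking $f(y)=y^2$ yields the limit $1-\theta+12\theta U^2$. All moments are bounded by Lemma~\ref{tails}, so they converge as well.

Taking $f(y)=|\xi-y|$ yields the shape at finitely many points~$\xi$. The functions $\av{|\xi-h/\sqrt v|}$ are $1$-Lipschitz in $\xi$, and they differ from $|\xi|$ by at most $\av{h^2}/(v|\xi|)$. So the convergence holds in the uniform norm. \qed

\begin{rmk*}
The noise term in Theorem~\ref{surf} is needed. Square ice is the case $G=(\Z/2n)^2$ with the standard generators and both slopes~$\frac12$. Here $v\to\infty$ by~\cite[Theorem~1.1]{DHL22}. If $\theta$ were positive, $\chi^{\pm1}$ would be the only characters with the largest coefficient. A quarter turn would then send $\chi$ to $\chi^{\pm1}$, so a half turn would fix it, giving $\chi^2=1$. This is impossible, so $\theta=0$.

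We expect every $\theta\in[0,1]$ to occur for cores as well, but we do not prove that any value below $1$ does.
\end{rmk*}

\subsection*{Proof of Theorem~\ref{pure}}

Choose $n$ attaining the width. Let $m_a\equiv na$ be the residue modulo $N$ of least absolute value, and put $\psi(x)=nx\in\Z/N$. Then $\psi$ moves by at most $w$ along an edge, and the $m_a$ are not all zero.

\medskip\emph{Part (a).}
Here $v/w\to\infty$, and so $w=o(N)$. We show that $\theta=1$ along every subsequence given by Proposition~\ref{circle}.

First we claim that $d(x,y)\le3w$ whenever $\psi(x)$ and $\psi(y)$ are within $w$ of each other. Call the sum of the $\pm m_a$ along a walk its \emph{displacement}. The displacements of closed walks form a group $jN\Z$ with $j\ge1$. Dividing displacements by $jN$ defines a nontrivial character of $G$, whose residues are $m_a/j$. By minimality of the width, $j=1$.

Hence some walk from $x$ to $y$ has displacement in $[-w,w]$. Take a shortest such walk. Reorder its steps so that, whenever possible, the next step has sign opposite to the current displacement. All partial displacements then stay in $[-w,w]$. The pairs consisting of a position and a partial displacement are distinct, as the walk is shortest. With $g=\gcd(n,N)\le w$, there are at most $(2w/g+1)g\le3w$ such pairs. This proves the claim.

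Any four points can be named $x,y,z,y'$ so that their images under $\psi$ are in cyclic order. By the claim, every path from $x$ to $z$ passes within $3w$ of $y$ or of~$y'$. Apply this to the lift of a geodesic from $\pi x$ to $\pi z$. We find that $\pi y$, say, is within $3w+1$ of a vertex $u$ of that geodesic.

Suppose that $u$ splits the $j\le\ell/2$ cycle edges of the geodesic as $j_1+j_2$. Then
$$\Res(\pi x,u)+\Res(u,\pi z)-\Res(\pi x,\pi z)=\frac{2j_1j_2}\ell\le\frac12\Res(\pi x,\pi z).$$
Therefore $r(x,y)+r(y,z)\le\frac32r(x,z)+O(w/v)$.

By~\eqref{typ} and Proposition~\ref{circle}, there are four points whose mutual distances $r$ all tend to $2(1-\theta)$. Indeed, take typical points whose images under $\tau$ approach each other slowly enough. We conclude that $4(1-\theta)\le3(1-\theta)$, so $\theta=1$.

\medskip\emph{Part (b).}
Choose $\varepsilon>0$ so that all slopes lie in $[\varepsilon,1-\varepsilon]$ and $w\le1/\varepsilon$. We already know that $v\le CN$. By part~(a), it suffices to prove that $v\ge cN$.

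Some value $\psi(y)$ is at distance at least $N/3$ from zero, so $d(0,y)\ge\varepsilon N/3$. Fix a large constant $J$, and consider the annuli
$$A=\{z:\ 2Jj\le d(0,z)\le2J(j+1)\},\qquad 2J(j+1)\le d(0,y).$$
For large $N$ there are at least $\varepsilon N/(7J)$ of them, and at least half have at most $M=28J/\varepsilon$ points. Fix one such annulus. Call it \emph{blocking} if $D$ varies by more than $4$ along every path in $A$ between its two boundary spheres. We show that this has probability at least $2^{-M-1}$.

Call $h$ \emph{flat} if $|h(z)-h(z')|\le\varepsilon J/8$ for all $z,z'\in A$ with $d(z,z')\le M$. These differences have variance $O(M)$. By Lemma~\ref{tails} and a union bound, for large $J$ both $h_1$ and $h_2$ are flat with probability at least~$\frac12$.

Give a step $+a$ the cost $a/N$, and a step $-a$ the cost $1-a/N$. Let $h_1^+(z)$ be the minimum of $h_1(z_0)$ plus the cost of a path from $z_0$ to $z$, over all paths and all $z_0$ outside the interior of~$A$. Each cost bounds the corresponding increment of $h_1$ and is congruent to it modulo~$1$. So $h_1^+$ is a surface that agrees with $h_1$ outside the interior of~$A$.

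For $z$ on the middle sphere of $A$, the minimum is attained by a simple path inside $A$, which costs at least $\varepsilon J$. If $h_1$ is flat, this gives $h_1^+(z)\ge h_1(z)+7\varepsilon J/8$. If $h_2$ is flat too, then $h_1^+-h_2$ varies by at least $5\varepsilon J/8>4$ along every path crossing~$A$. The map $(h_1,h_2)\mapsto(h_1^+,h_2)$ is at most $2^M$-to-one, and the probability bound follows.

Now lift a geodesic from $\pi0$ to $\pi y$. On each piece of the lift, $D$ varies by at most~$4$. So the lift passes from one piece to the next while crossing each blocking annulus. The length of the geodesic is thus at least the number of blocking annuli. Hence $E[\Res(\pi0,\pi y)]\ge cN$, and~\eqref{res} gives $v\ge cN$.

\medskip\emph{Part (c).}
Put $P=\sum p_i$ and $Q=\sum q_i$, so that $N=Ps+Qt$ has order $HT$. Put $m_i=p_iQ-q_iP$. These are not all zero. If $es+e't=1$, then $n=eQ-e'P$ satisfies $ns\equiv Q$ and $nt\equiv-P$ modulo~$N$. Therefore
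$$w\le\max_i|m_i|\le kH^2\le kT^{1/3}.$$
The same computation shows that fixed linear forms have bounded width, as stated earlier. By part~(a), it suffices to show that $v/T^{1/3}\to\infty$ for almost all pairs.

For any positive integers $s,t$, let $\mathcal N(s,t)$ count the surfaces on
$$G=\Z^2\big/\big(\Z(P,Q)+\Z(t,-s)\big),$$
with generators $(p_i,q_i)$ and slopes $\alpha_i=(p_is+q_it)/N$. This group has order~$N$. For coprime $s,t$, the map $(x,y)\mapsto xs+yt$ identifies it with the model of Proposition~\ref{dict}. The fractional part of $(xs+yt)/N$ is always a surface, so $1\le\mathcal N\le2^N$.

Let $j=\lfloor T^{1/5}\rfloor$, and let $\mathcal N_\pm$ be the counts at $(s,t)\pm3j(Q,-P)$, for $s,t$ of order~$T$. These shifts keep the group, and change the slopes to $\alpha_i\pm3jm_i/N$. We claim that
\begin{equation}\label{sector}
\mathcal N_+\mathcal N_-\le\mathcal N^2\,E\big[e^{-j^2/\ell}\big],
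\end{equation}
where $\ell$ is the cycle length in the model $(s,t)$, and $e^{-j^2/0}=0$.

To see this, consider the multivalued function $\phi=(xQ-yP)/N$ on~$G$. Its increments are $m_i/N$, and its periods form the group~$\Z$. Given surfaces $h_\pm$ for the two shifted models, put $h_1=h_+-3j\phi$ and $h_2=h_-+3j\phi$. Both have increments in $\{\alpha_i,\alpha_i-1\}$. Their sum $\Sigma$ is single valued, and the periods of their difference $D$ form the group $6j\Z$.

So $F$ and $\CC$ are still defined. As in Proposition~\ref{contour}, the pair is determined by $\Sigma$, $F$ and the signs. The increments of $R$ around the cycle must now add up to a prescribed number, of absolute value at least~$2j$. For the same $\Sigma$ and $F$, every choice of increments with sum zero gives a pair of surfaces with slopes~$\alpha_i$. The ratio of the two numbers of choices is at most
$$\binom{\ell}{\ell/2+j}\Big/\binom{\ell}{\ell/2}\le e^{-j^2/\ell}.$$
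Summing over $\Sigma$ and $F$ proves~\eqref{sector}.

In particular, $\Lambda(s,t)=2\log\mathcal N-\log\mathcal N_+-\log\mathcal N_-$ is nonnegative. Take a smooth function $\Theta\ge0$, equal to $1$ on $[1,2]^2$ and supported in $[\frac12,3]^2$. Moving the second difference from $\log\mathcal N$ to $\Theta$ gives
$$\sum_{s,t}\Theta\Big(\frac sT,\frac tT\Big)\Lambda(s,t)\le CT^2\cdot HT\cdot\Big(\frac{jH}T\Big)^2\le CT^{2-1/10}.$$
Thus $\Lambda\le\log2$ for all but $o(T^2)$ pairs in $[T,2T]^2$.

For such a pair, \eqref{sector} gives $E[e^{-j^2/\ell}]\ge\frac12$, and hence $P[\ell\ge j^2]\ge\frac15$. The difference of $R$ between two opposite vertices of the cycle has conditional variance at least $\ell/4$. Every vertex contains a point where $D$ is within $2$ of $3R$. Therefore
$$E\big[(\max D-\min D)^2\big]\ge cj^2.$$
By Lemma~\ref{tails} and a union bound, the left side is at most $C(1+v)\log^2N$. We conclude that $v\ge cT^{2/5}/\log^2T$, which is much larger than $T^{1/3}$. \qed

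\end{document}
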